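# A short, computer-free proof of the critical dimension for the clamped biharmonic Gelfand problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dávila, Dupaigne, Guerra and Montenegro proved that the extremal solution of $\Delta^2u=\lambda e^u$ in the unit ball of $\mathbb R^N$, with clamped boundary conditions, is unique, is smooth for $N\le 12$, and has a logarithmic singularity for $N\ge13$. Both their proof and Moradifam's simplification use computer calculations for $13\le N\le31$. We give an elementary proof of the whole theorem. All dimensions $N\ge13$ are treated at once, using the functions $-4\log r+\frac43r^3$ and $r^{-4}(1-r^3)^2$.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^N$, $N\ge1$. For $a,b\in\mathbb R$ and $\lambda>0$ consider

$$\Delta^2u=\lambda e^u\ \text{ in }B,\qquad u=a,\quad \partial_nu=b\ \text{ on }\partial B. \tag{P}$$

A *weak solution* is a function $u\in H^2(B)$ with $e^u\in L^1(B)$ that has these boundary values and solves the equation in distributions. A *weak supersolution* is defined in the same way, with $\Delta^2u\ge\lambda e^u$, $u=a$ and $\partial_nu\le b$. Neither is assumed to be radial.

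There is a largest parameter $\lambda^*$ for which a weak solution exists. For $\lambda<\lambda^*$ there is a smooth, radial, minimal solution $u_\lambda$. The increasing limit $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is a weak solution, called the *extremal solution*. These background facts go back to [1] and are reproved in the appendix. Put

$$r=|x|,\qquad K=8(N-2)(N-4).$$

**Theorem.**

1. *Every weak supersolution of (P) with $\lambda=\lambda^*$ equals $u^*$. In particular, $u^*$ is the only weak solution.*
2. *If $N\le12$, then $u^*$ is smooth.*
3. *If $N\ge13$ and $b\le0$, then $u^*$ is unbounded.*
4. *Whenever $u^*$ is unbounded,*
$$u^*(r)=-4\log r+\log(K/\lambda^*)+o(1),\qquad r\,(u^*)'(r)\to-4\qquad(r\to0).$$
*If $N\ge13$ and $-4\le b\le0$, then more precisely*
$$0\le u^*(r)+4\log r-\log(K/\lambda^*)\le\tfrac43r^3\qquad(0<r\le1).$$

### Previous results

Apart from the case $b<-4$ of parts 3 and 4 and the upper bound $\frac43r^3$, the theorem is due to Dávila, Dupaigne, Guerra and Montenegro [4, Theorems 1.2–1.4, Propositions 1.5 and 1.8]. Their main case is $a=b=0$.

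Their proof of part 2 uses a blow-up argument and a Liouville theorem. Their proof of part 3 uses Rellich's inequality and a comparison principle based on Moreau's decomposition. For $13\le N\le31$ it also needs piecewise polynomial functions generated and verified by computer.

The simplest earlier proof of part 3 that I know is Moradifam's [8], for $a=b=0$. It keeps the comparison principle of [4] and uses the subsolutions $-4\log r+\frac4m(r^m-1)$, with $m=2$ for $N\ge32$ and $m=3.5$ otherwise. It also needs an improved Hardy–Rellich inequality, derived from the theory of Bessel pairs [6]. Two inequalities are then checked with Maple in each of the nineteen dimensions $13,\dots,31$, with tabulated constants.

### What is new

- **Part 3** is proved with no computer, no case distinction, no Hardy–Rellich inequality and no Moreau decomposition. One explicit positive supersolution gives a linear maximum principle. The dimension enters through three quadratic polynomials in $N-13$ with positive coefficients.
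- **Part 2** follows from a direct pointwise estimate, with no blow-up.
- **Part 4** follows from the same maximum principle as part 3.
- The proof also covers $b<-4$, which was not investigated in [4], and gives the explicit remainder $\frac43r^3$.

Several ideas are borrowed. Bounding $u^*$ by a singular subsolution and then excluding a degenerate linearization is the strategy of [4], inspired by [3]. Our subsolution is, up to a constant, the member $m=3$ of Moradifam's family. The proof of part 1 is a radial version of the midpoint argument in [4], whose second-order analogue is due to Martel [7]. Testing stability with truncated powers is standard; see for example [5].

We use only textbook linear elliptic theory and functional analysis. We do not discuss the supplementary result of [4] on which values $b>0$ give an unbounded $u^*$.

## 2. Radial calculus

For radial functions, $(\Delta y)'=r^{-N}\big(r^{N+1}(y'/r)'\big)'$. If $y$ is smooth and radial and $f=\Delta^2y$, two integrations from the origin therefore give

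$$\Big(\frac{y'}r\Big)'=\frac1{2r^{N+1}}\int_0^r(r^2-t^2)f(t)\,t^{N-1}dt. \tag{1}$$

Multiplying by $\frac12(r^2-\rho^2)$ and integrating over $\rho<r<1$, we get

$$y(\rho)=y(1)-\tfrac12y'(1)(1-\rho^2)+Gf(\rho), \tag{2}$$

where, with $m=\max(\rho,t)$,

$$Gf(\rho)=\int_0^1g(\rho,t)f(t)\,t^{N-1}dt,\qquad g(\rho,t)=\frac14\int_m^1\frac{(r^2-\rho^2)(r^2-t^2)}{r^{N+1}}\,dr .$$

Thus $G$ is the solution operator of $\Delta^2$ with zero Dirichlet data, restricted to radial functions. The positivity of $g$ is the radial case of Boggio's principle [2]. The kernel is symmetric and nonincreasing in each variable.

Since $(r^2-\rho^2)(r^2-t^2)\le r^2(r^2-m^2)$, we have

$$g(\rho,t)\le\begin{cases}C,&N\le3,\\ \frac14\log(1/m),&N=4,\\ (4/K)\,m^{4-N},&N\ge5.\end{cases} \tag{3}$$

We also have

$$g(\rho,t)\ge\tfrac1{12}(1-\rho)^2(1-t)^2,\qquad\text{and}\qquad g(\rho,t)\le C(1-\rho)^2\ \text{ if }t\ge\tfrac12. \tag{4}$$

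The upper bound is immediate. For the lower bound put $r=m+s(1-m)$. The integrand is at least $(r-\rho)(r-t)\ge s^2(1-\rho)(1-t)$, and $1-m\ge(1-\rho)(1-t)$.

To allow singularities at the origin, call a radial function $y\in C^4((0,1])$ *admissible* if $f=\Delta^2y$, computed for $r>0$, lies in $L^1(B)$ and (1) holds. Admissible functions form a vector space and satisfy (2). Besides smooth radial functions, they include:

- $Gf$, if $f\in L^1(B)$ is radial and continuous for $r>0$ (reverse the computation above);
- $r^k$ for $k>4-N$, and $\log r$ for $N\ge5$.

For the second item, note that

$$\Delta^2r^k=k(k-2)(k+N-2)(k+N-4)\,r^{k-4},\qquad \Delta^2(-4\log r)=Kr^{-4}, \tag{5}$$

and that for $f=r^{k-4}$ the right side of (1) is $r^{k-3}/[(k+N-2)(k+N-4)]$.

Put $p(r)=a-\frac b2(1-r^2)$. By (2), the admissible solutions of (P) are exactly the radial solutions of $u=p+\lambda Ge^u$ with $e^u\in L^1(B)$.

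**Lemma 1.** *Let $y$ be admissible, with $\Delta^2y\ge0$ on $(0,R)$ for some $R\in(0,1]$. Then $y$ is bounded below on $(0,R]$. If also $y'(R)\le0$, then $y\ge y(R)$ on $(0,R]$.*

*Proof.* By (1), $y'(r)\le r\,y'(R)/R$ for $r\le R$. Integrate this inequality. ∎

**Lemma 2.** *Let $u$ be an admissible solution of $\Delta^2u=\lambda e^u$. Suppose that $N\le3$, or that $u\le\gamma\log(1/r)+C$ near $0$ for some $\gamma<4$. Then $u$ is smooth on $\overline B$.*

*Proof.* If $N\le3$, then $Ge^u$ is bounded by (3). If $N\ge4$, then (3) gives
$$Ge^u\le C\int_0^1t^{3-\gamma}\big(1+\log(1/t)\big)\,dt<\infty .$$
So $u$ is bounded by (2), and smooth by elliptic regularity. ∎

We now state the background facts in the form we need. A *$\lambda$-majorant* is a radial function $v$ with $e^v\in L^1(B)$ and $v\ge p+\lambda Ge^v$ a.e. A bar denotes the average over spheres centred at the origin.

**Proposition 3** (standard; proved in the appendix). *Let $\lambda^*$ be the supremum of all $\lambda$ for which a $\lambda$-majorant exists.*

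*(a) We have $0<\lambda^*<\infty$. For $0<\lambda<\lambda^*$, problem (P) has a smooth radial solution $u_\lambda$ lying below every $\lambda$-majorant. It increases with $\lambda$.*

*(b) The limit $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is a weak solution and an admissible solution of (P) at $\lambda^*$. It is stable:*
$$\lambda^*\int_Be^{u^*}\psi^2\le\int_B(\Delta\psi)^2\qquad\text{for all radial }\psi\in C_c^\infty(B). \tag{6}$$

*(c) Every weak supersolution $v$ of (P) satisfies $\bar v\ge p+\lambda G(\overline{e^v})$ a.e. By Jensen's inequality, $\bar v$ is therefore a $\lambda$-majorant.*

By (b) and (c), this $\lambda^*$ is the largest parameter for which a weak solution exists, as in the introduction.

## 3. Singularity for $N\ge13$

Throughout this section $N\ge13$. Define

$$U=\log K-4\log r+\tfrac43r^3,\qquad \varphi=r^{-4}(1-r^3)^2=r^{-4}-2r^{-1}+r^2 .$$

Both functions are admissible. Also $U'(1)=0$, and $\varphi$ is positive and decreasing on $(0,1)$.

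**Lemma 4.** *There is $\theta\in(0,1)$ such that, for $0<r\le1$,*
$$\Delta^2U\le e^U\qquad\text{and}\qquad e^U\varphi\le\theta\,\Delta^2\varphi .$$

*Proof.* Put $s=r^3$ and $A=24(N-6)(N-8)$. We have $e^U=Kr^{-4}e^{4s/3}$, and (5) gives
$$r^4\Delta^2U=K+4(N^2-1)s,\qquad r^8\Delta^2\varphi=A-6(N-3)(N-5)s .$$
With $j=N-13\ge0$,
$$\begin{aligned}K-3(N^2-1)&=5j^2+82j+288>0,\\ \tfrac23A-6(N-3)(N-5)&=10j^2+84j+80>0,\\ A-K&=16j^2+128j+48>0.\end{aligned}$$

The first line gives $r^4\Delta^2U\le K(1+\frac43s)\le Ke^{4s/3}=r^4e^U$.

Next, $(1-s)e^s\le1$, so by concavity
$$e^{4s/3}(1-s)^2\le(1-s)^{2/3}\le1-\tfrac23s .$$
Together with the second line, this gives
$$r^8e^U\varphi\le K\big(1-\tfrac23s\big)\le\frac KA\,r^8\Delta^2\varphi .$$
By the third line we may take $\theta=K/A<1$. ∎

**Lemma 5** (maximum principle). *Let $0<R\le1$, and let $h$ be admissible with $h^+=O(r^{-4})$ as $r\to0$. Suppose that*
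$$\Delta^2h\le e^Uh^+\ \text{ on }(0,R),\qquad h(R)\le0,\qquad h'(R)\ge0 .$$
*Then $h\le h(R)$ on $(0,R]$.*

*Proof.* The number $\tau=\sup_{(0,R)}h^+/\varphi$ is finite. Near $0$ this is the growth assumption. If $R=1$, Taylor's formula gives $h\le C(1-r)^2$ near $1$.

Let $y=\theta\tau\varphi-h$. By Lemma 4, $\Delta^2y\ge e^U(\tau\varphi-h^+)\ge0$ on $(0,R)$. Also $y'(R)\le0$. Lemma 1 gives $y\ge y(R)\ge0$, that is, $h\le\theta\tau\varphi$. Hence $\tau\le\theta\tau$, so $\tau=0$. The inequality $y\ge y(R)$ now reads $h\le h(R)$. ∎

**Lemma 6.** *Let $u$ be a smooth radial solution of $\Delta^2u=\lambda e^u$ on $\overline B$, with $\lambda>0$ and $u'(1)\le0$. Then $\lambda e^u<e^U$ on $(0,1]$.*

*Proof.* The function $h=U-u-\log\lambda$ satisfies
$$\Delta^2h\le e^U-\lambda e^u=e^U(1-e^{-h})\le e^Uh^+ .$$
It tends to $+\infty$ logarithmically at $0$, so it attains its minimum at some $R\in(0,1]$. If $R<1$ then $h'(R)=0$, and if $R=1$ then $h'(R)=-u'(1)\ge0$. If we had $h(R)\le0$, Lemma 5 would give $h\le0$ near $0$, which is false. So $h>0$. ∎

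**Proof of part 3.** Let $b\le0$. Lemma 6, applied to $u_\lambda$, gives in the limit
$$V:=\lambda^*e^{u^*}\le e^U. \tag{7}$$

Suppose that $u^*$ is bounded, hence smooth. The map $(\lambda,u)\mapsto u-p-\lambda Ge^u$ from $\mathbb R\times C[0,1]$ to $C[0,1]$ vanishes at $(\lambda^*,u^*)$. Its derivative in $u$ there is $h\mapsto h-G(Vh)$, a compact perturbation of the identity.

If $h=G(Vh)$, then $h(1)=h'(1)=0$ and $\Delta^2h=Vh\le e^Uh^+$. Lemma 5 gives $h\le0$. The same applies to $-h$, so $h=0$.

The derivative is therefore invertible. The implicit function theorem yields a solution of $u=p+\lambda Ge^u$ for some $\lambda>\lambda^*$, a contradiction. ∎

## 4. Regularity for $N\le12$

**Proof of part 2.** Write $u^*=p+GV$ with $V=\lambda^*e^{u^*}\in L^1(B)$. We verify the hypothesis of Lemma 2. There is nothing to check for $N\le3$.

For $N=4$, (3) gives, for each $\delta\in(0,1)$,
$$u^*(\rho)\le C_\delta+\tfrac14\log(1/\rho)\int_0^\delta V\,t^3dt ,$$
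and it suffices to take $\delta$ small.

Let $5\le N\le12$. Fix a smooth radial function $\Psi$ on $\mathbb R^N$ with $\Psi=r^{(4-N)/2}$ for $r\ge1$ and $\Psi\ge1$ for $r\le1$. Fix a radial $\eta\in C_c^\infty(B)$ equal to $1$ for $r\le\frac12$. For $0<\rho<\frac12$ set
$$\psi(r)=\eta(r)\,\rho^{(4-N)/2}\,\Psi(r/\rho).$$
Then $\psi(t)^2\ge\max(\rho,t)^{4-N}$ for $t\le\frac12$. By (3) and (6), with $C$ independent of $\rho$,
$$u^*(\rho)\le C+\frac4K\int_0^1V\psi^2\,t^{N-1}dt\le C+\frac4K\int_0^1(\Delta\psi)^2\,t^{N-1}dt .$$

The contributions of $(0,\rho)$ and $(\frac12,1)$ to the last integral do not depend on $\rho$, the former by scaling. On $(\rho,\frac12)$ we have $(\Delta\psi)^2=\frac1{16}N^2(N-4)^2t^{-N}$. Hence
$$u^*(\rho)\le\gamma\log\frac1\rho+C,\qquad \gamma=\frac{N^2(N-4)}{32(N-2)} .$$
The number $\gamma$ increases with $N$ and equals $18/5<4$ at $N=12$. So Lemma 2 applies. ∎

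## 5. The shape of the singularity

**Lemma 7.** *Let $N\ge13$, and let $u$ be an unbounded admissible solution of $\Delta^2u=\lambda e^u$ with $\lambda e^u\le e^U$. Put $w=u+4\log r-\log(K/\lambda)$. Then $w\le\frac43r^3$, and $w\to0$ and $ru'\to-4$ as $r\to0$. If $u'(1)\ge-4$, then also $w\ge0$.*

*Proof.* We have $\lambda e^u=Kr^{-4}e^w$, so the hypothesis $\lambda e^u\le e^U$ says that $w\le\frac43r^3$. We make two claims.

*Claim A: $\limsup_{r\to0}w\ge0$.* Otherwise $\lambda e^u\le qKr^{-4}$ near $0$ for some $q<1$, that is, $\Delta^2(-4q\log r-u)\ge0$ there. Lemma 1 gives $u\le4q\log(1/r)+C$ near $0$. Then $u$ is bounded by Lemma 2, a contradiction.

*Claim B: $w'(R)<0$ whenever $w(R)<0$.* Indeed,
$$\Delta^2w=\lambda e^u(1-e^{-w})\le e^Uw^+ .$$
If $w(R)<0\le w'(R)$, Lemma 5 gives $w\le w(R)<0$ on $(0,R]$, contradicting Claim A.

By Claim B, $\min(w,0)$ is nonincreasing in $r$. By Claim A, its limit at $0$ is $0$. Since $w\le\frac43r^3$, it follows that $w\to0$. Thus $r^4\Delta^2u\to K$, and (1) gives $r^3(u'/r)'\to8$. Integrating, we get $ru'\to-4$.

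If $u'(1)\ge-4$, then $w'(1)\ge0$, so $w(1)\ge0$ by Claim B. Monotonicity now forces $\min(w,0)\equiv0$. ∎

**Proof of part 4.** If $u^*$ is unbounded, then $N\ge13$ by part 2. For $b\le0$, all assertions follow from part 3, (7) and Lemma 7.

Let $b>0$ and let $u^*$ be unbounded. Since $u^*\ge p$, there is $R\in(0,1)$ with $(u^*)'(R)<0$. Integrating (1) over $(R,1)$ and using monotone convergence, we get $u_\lambda'(R)\to(u^*)'(R)$. So for $\lambda$ near $\lambda^*$, Lemma 6 applies to $u_\lambda(R\,\cdot)$ with parameter $\lambda R^4$. In the limit, Lemma 7 applies to $u^*(R\,\cdot)$ with parameter $\lambda^*R^4$, and gives the stated asymptotics. ∎

## 6. Uniqueness

**Proof of part 1.** We first show that $u^*$ is the only $\lambda^*$-majorant. Let $v$ be one. Then $v\ge u^*$ by Proposition 3(a). Suppose that $v\not\equiv u^*$. By (4), for some $c>0$,
$$v-u^*\ge\lambda^*G(e^v-e^{u^*})\ge c(1-r)^2 .$$
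Put $z=\frac12(v+u^*)$ and $F=e^z\mathbf 1_{\{r<1/2\}}$. Then for some $\delta>0$,
$$\tfrac12(e^v+e^{u^*})=e^z\cosh\tfrac{v-u^*}2\ge e^z+\delta F .$$
The two bounds in (4) give $G(e^z-F)\le C(1-r)^2\le C'\,GF$. Hence $GF\ge c'\,Ge^z$ for some $c'>0$, and
$$z\ge p+\lambda^*G(e^z+\delta F)\ge p+\lambda^*(1+c'\delta)\,Ge^z .$$
This contradicts the definition of $\lambda^*$.

Now let $v$ be any weak supersolution at $\lambda^*$. By Proposition 3(c) and what we just proved, $\bar v=u^*$ and $G(\overline{e^v}-e^{\bar v})\le0$. Since $g>0$, equality holds in Jensen's inequality $\overline{e^v}\ge e^{\bar v}$ on almost every sphere. So $v$ is constant on almost every sphere, and $v=\bar v=u^*$. ∎

## Appendix. Proof of Proposition 3

The earlier proofs take this material from [1]. We include it to cover all $N,a,b$ without relying on a citation.

**(a)** The function $p+1$ is a $\lambda$-majorant for small $\lambda$, so $\lambda^*>0$. A $\mu$-majorant is a $\lambda$-majorant for every $\lambda<\mu$. For $\lambda<\lambda^*$, the iterates of $u\mapsto p+\lambda Ge^u$ starting from $p$ increase and stay below every $\lambda$-majorant. Their limit $u_\lambda$ is an admissible solution, and it increases with $\lambda$.

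Let $0<\mu<\lambda^*$ and $y=u_\mu-p$, a nonnegative nonincreasing function. Restricting the integral defining $g$ to $(\rho,2\rho)$ gives $g(\rho,t)\ge c\rho^{4-N}$ for $t\le\rho\le\frac12$. Hence
$$y(\rho)\ge c\,\mu\,\rho^4e^{y(\rho)}\qquad(0<\rho\le\tfrac12),$$
with $c=c(N,a,b)>0$. Taking $\rho=\frac12$ bounds $\mu$, so $\lambda^*<\infty$. Since $y\le e^{\varepsilon y}/\varepsilon$, we also get
$$(1-\varepsilon)\,y(\rho)\le4\log(1/\rho)+C_{\varepsilon,\mu}\qquad(0<\varepsilon<1).$$

For $\lambda<\mu$, the function $p+\frac\lambda\mu y$ is a $\lambda$-majorant, because $\frac\lambda\mu y=\lambda Ge^{p+y}$ and $y\ge0$. So $u_\lambda\le p+\frac\lambda\mu y$. Choosing $\varepsilon<1-\lambda/\mu$, we conclude from Lemma 2 that $u_\lambda$ is smooth.

**(b)** Let $\lambda<\mu<\lambda^*$, $V=\lambda e^{u_\lambda}$ and $h=u_\mu-u_\lambda=G(\mu e^{u_\mu}-\lambda e^{u_\lambda})$. Convexity gives $h\ge G(Vh)$, and (4) gives $h\ge c(1-r)^2$.

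Let $\sigma$ be the minimum of $\int_B(\Delta\psi)^2\big/\int_BV\psi^2$ over nonzero radial $\psi\in H^2_0(B)$. A minimizer is smooth and satisfies $\psi=\sigma G(V\psi)$. Since $\psi=O((1-r)^2)$, we may normalize it by $\sup|\psi|/h=1$. Then $|\psi|\le\sigma G(Vh)\le\sigma h$, so $\sigma\ge1$. This is inequality (6) for $u_\lambda$, valid for all radial $\psi\in H_0^2(B)$.

Apply it to $y=u_\lambda-p$:
$$\int_BVy^2\le\int_B(\Delta y)^2=\int_BVy\le\frac12\int_BVy^2+C .$$
The last step splits $B$ into $\{y\ge2\}$ and $\{y<2\}$, and $C$ is independent of $\lambda$. So $u_\lambda-p$ is bounded in $H_0^2(B)$ and $\lambda e^{u_\lambda}$ is bounded in $L^1(B)$. Weak and monotone convergence as $\lambda\uparrow\lambda^*$ give (b).

**(c)** Averaging over rotations shows that $\bar v\in H^2(B)$ and $\Delta^2\bar v\ge\lambda\overline{e^v}$ in distributions. On $\partial B$ we have $\bar v=a$ and $\partial_n\bar v=\tilde b$ for a constant $\tilde b\le b$. Put $\tilde p=a-\frac{\tilde b}2(1-r^2)$. Then $\tilde p\ge p$ and $\bar v-\tilde p\in H_0^2(B)$.

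Let $\zeta\in C_c^\infty(B)$ be radial and nonnegative. The function $G\zeta$ is smooth, nonnegative and in $H^2_0(B)$. Cutting it off near $\partial B$ approximates it in $H^2$ by nonnegative test functions. By Fatou's lemma and the symmetry of $g$,
$$\int_B(\bar v-\tilde p)\,\zeta=\int_B\Delta\bar v\;\Delta G\zeta\ge\lambda\int_B\overline{e^v}\;G\zeta=\lambda\int_B\zeta\;G(\overline{e^v}).$$
Since $\zeta$ is arbitrary and $\tilde p\ge p$, (c) follows. ∎
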